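\documentclass{iopart}

\expandafter\let\csname equation*\endcsname\relax
\expandafter\let\csname endequation*\endcsname\relax
\usepackage{amsmath, amssymb}
\usepackage{cite}

\newcommand{\mean}[1]{\left\langle #1 \right\rangle}
\renewcommand{\vec}[1]{{\boldsymbol{#1}}}
\renewcommand{\r}{\vec{r}}
\newcommand{\n}{\vec{n}}
\newcommand{\bnabla}{\vec{\nabla}}
\newcommand{\Da}{D_{\mathrm{ac}}}
\newcommand{\Dt}{D_{\mathrm{tr}}}
\newcommand{\Dp}{D_{\parallel}}
\newcommand{\Ds}{D_{\perp}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\stot}{\sigma_{\mathrm{tot}}}
\newcommand{\sobs}{\sigma_{\mathrm{obs}}}

\begin{document}
\title{Entropy production of active particles from their positions alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The irreversibility of the positional trajectory of a chemically driven active
Brownian particle is determined exactly, for any propulsion speed and any
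smooth periodic potential. It equals the smaller of the two entropy production
rates that arise from treating the unobserved orientation as even or as odd
under time reversal. As a consequence, the physical entropy production of a
spherical particle, including its chemical part, is an explicit function of
four quantities defined by the positions alone. It exceeds the irreversibility
at least by a factor that is set by the short-time diffusion and cannot be
improved. Noisy recordings yield the same irreversibility in the limit of a
high frame rate. These relations also hold for interacting active and passive
particles, and extensions cover torques, finite chemical affinity and
tumbling. Strictly isotropic noise turns out to be a singular limit.
\end{abstract}
\vspace{1cm}

Active particles turn chemical free energy into persistent motion
\cite{bech16}. Two basic questions about them are how much they dissipate and
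how much of this dissipation shows up as an arrow of time in their motion
\cite{obyr22,fodo22}. If all degrees of freedom are resolved, stochastic
thermodynamics gives the same answer to both \cite{seif12}. A typical
experiment, however, records only positions. It misses the reaction events and
often the orientation as well. The irreversibility of such a record is a lower
bound on the entropy production \cite{kawa07,rold10}, but it is hard to
calculate because the observed process is not Markovian.

For a particle propelled by a chemical reaction, Pietzonka and Seifert
\cite{piet18} have derived the physical entropy production rate $\stot$ from a
lattice model, see \cite{gasp17,spec18,bebo25} for related models. They also
showed that the resulting Langevin equation admits two measures of
irreversibility, $\varSigma$ and $\varSigma'$, according to whether the
director is kept or inverted under time reversal. Neither reproduces $\stot$,
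and the choice between them has been discussed ever since
\cite{shan18,dabe19,fodo22}. This choice can be avoided by integrating out the
propulsion. For active Ornstein-Uhlenbeck particles, whose propulsion is
Gaussian, this can be done exactly \cite{fodo16,dabe19,capr19}. With thermal
noise, the outcome is an integral over a two-time correlation function, which
at low density is related to the swim pressure \cite{dabe23}. For non-Gaussian
propulsion, the closest results known to us are the recent expansions in the
propulsion speed by Knight, Kaveh and Pruessner \cite{knig26a} and by Knight
and Pruessner \cite{knig26b}. The latter obtain the leading, eighth-order term
for a one-dimensional run-and-tumble particle in a harmonic trap.

In this paper, we integrate out the director in the model of
Ref.~\cite{piet18} without approximation. The key is the noise that accompanies
the chemical reaction. Since it acts along the director, the positions reveal
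the whole history of the orientation up to one overall sign. We find that
their irreversibility is $\min\{\varSigma,\varSigma'\}$, so that the dynamics
itself selects the parity. This identity can be inverted. It then yields
$\stot$ from the positions, with no knowledge of the potential, the bare speed
or the reaction rates. It also sharpens the usual bound on $\stot$ by an
optimal factor.

We begin with one spherical particle in a periodic box in $d\geq2$ dimensions.
Boltzmann's constant and the temperature are set to one. In a smooth potential
$V(\r)$, the continuum dynamics derived in Ref.~\cite{piet18} is
\begin{equation}
\dot\r=u\n-\mathbf{D}(\n)\bnabla V(\r)+\sqrt{2\mathbf{D}(\n)}\,\vec\xi ,
\label{eq:langevin}
\end{equation}
with propulsion speed $u>0$, unit white noise $\vec\xi$, and
\begin{equation}
\mathbf{D}(\n)\equiv\Dp\,\n\otimes\n+\Ds(\boldsymbol{1}-\n\otimes\n).
\end{equation}
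Here, $\Ds=\Dt>0$ is the thermal diffusion coefficient, while $\Dp=\Dt+\Da$
also contains the contribution $\Da>0$ of the reaction. The unit vector $\n$
performs free rotational diffusion, independently of $\vec\xi$, with
$\mean{\n(t)\cdot\n(0)}=e^{-\lambda t}$.

The state $z\equiv(\r,\n)$ thus follows a non-degenerate diffusion on a
compact connected manifold. For a fixed time $t_0>0$, its transition density
is continuous and positive, so that
\begin{equation}
1/K\leq p(z,t_0|z')\leq K
\label{eq:mixing}
\end{equation}
for some constant $K$. Hence, there is a unique and ergodic steady state,
whose density $p(z)$ obeys the same bounds. Averages $\mean{\ldots}$ refer to
this state. With $\varSigma_0\equiv u^2/\Dp$, the three rates obtained in
Ref.~\cite{piet18} are
\begin{equation}
\varSigma'=u\mean{\n\cdot\bnabla V},\qquad
\varSigma=\varSigma_0-\varSigma',\qquad
\stot=u^2/\Da-\varSigma' .
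\label{eq:known}
\end{equation}

An observer of the positions compares a stationary trajectory $\r(t)$,
$0\leq t\leq\T$, with its reverse $\tilde\r(t)\equiv\r(\T-t)$. The observable
irreversibility and its rate are
\begin{equation}
S\equiv\ln\frac{p[\r]}{p[\tilde\r]}\qquad\textup{and}\qquad
\sobs\equiv\lim_{\T\to\infty}\mean{S}/\T ,
\label{eq:def}
\end{equation}
where $p[\r]$ is the joint weight $p[\r,\n]$ integrated over all paths of the
director. No parity has to be assigned to $\n$ in this definition.

Only two paths contribute to this integral. For the increments $\Delta\r$ over
successive dyadic partitions of $[0,t]$, the quadratic variation is, with
probability one,
\begin{equation}
\lim\sum\Delta\r\otimes\Delta\r
=2\Ds t\,\boldsymbol{1}+2(\Dp-\Ds)\int_0^t dt'\,\n(t')\otimes\n(t').
\label{eq:qv}
\end{equation}
Since $\Dp\neq\Ds$, the derivative of this expression determines the axis
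$\n(t)\otimes\n(t)$ at all times. If two continuous paths $\n(t)$ and $\n'(t)$
have the same axis, then $\n\cdot\n'=\pm1$ is continuous and therefore
constant. The positions thus fix the path of the director up to a single sign.
The link between orientation and short-time diffusion is familiar from passive
ellipsoids \cite{han06}, and filtering theory makes a similar use of the
quadratic variation \cite{cris09}.

To weigh the two signs, we use as a reference the stationary process
\eqref{eq:langevin} with $u=0$ and unchanged $\mathbf{D}$ and $V$. It obeys
detailed balance with the density $p_0(z)\propto e^{-V(\r)}$. Its path weight
$p_0[\r,\n]$ is therefore invariant under time reversal. It is also invariant
under $\n\mapsto-\n$, since $\mathbf{D}(-\n)=\mathbf{D}(\n)$. Girsanov's
formula \cite{lips01} for the bounded additional drift $u\n$, with
$\mathbf{D}^{-1}\n=\n/\Dp$, gives
\begin{equation}
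\frac{p[\r,\n]}{p_0[\r,\n]}=g(z(0))\exp\left[(X+Y)/2-\varSigma_0\T/4\right],
\label{eq:girsanov}
\end{equation}
where $g\equiv p(z)/p_0(z)$ and
\begin{equation}
X\equiv\frac{u}{\Dp}\int_0^\T dt\,\n\cdot\dot\r,\qquad
Y\equiv u\int_0^\T dt\,\n\cdot\bnabla V .
\label{eq:XY}
\end{equation}
The It\^o and Stratonovich versions of $X$ coincide because $\r$ and $\n$ are
driven by independent noises. Time reversal thus maps $(X,Y)$ to $(-X,Y)$,
whereas inverting the director maps it to $(-X,-Y)$. Up to boundary terms, $X$
and $Y$ are the logarithmic ratios of forward and backward weights for an even
and an odd director, respectively.

In the reference process, both signs are equally likely for given $\r(t)$.
Averaging \eqref{eq:girsanov} over them yields
\begin{equation}
\frac{p[\r]}{p_0[\r]}=\frac{e^{-\varSigma_0\T/4}}{2}
\sum_{s=\pm1}g(\r(0),s\n(0))\,e^{s(X+Y)/2}.
\label{eq:marginal}
\end{equation}
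For the reversed trajectory, $X$ changes sign and $g$ is evaluated at time
$\T$. Since $p_0[\tilde\r]=p_0[\r]$, we arrive at our first result,
\begin{equation}
S=\ln\frac{\cosh[(X+Y)/2]}{\cosh[(X-Y)/2]}+b,\qquad |b|\leq2\max_z|\ln g(z)| .
\label{eq:S}
\end{equation}
It holds for individual trajectories of any duration, with a bound on the
boundary term $b$ that does not depend on $\T$. The equivalent form
$\tanh[(S-b)/2]=\tanh(X/2)\tanh(Y/2)$ is the rule by which log-likelihood
ratios are combined in a parity check in coding theory \cite{hage96}.

The long-time limit now follows directly. Inserting \eqref{eq:langevin} into
\eqref{eq:XY} gives
\begin{equation}
X+Y=\varSigma_0\T+\sqrt{2\varSigma_0}\int_0^\T dt\,\n\cdot\vec\xi ,
\label{eq:gauss}
\end{equation}
where the integral is a standard Wiener process. The ergodic theorem implies
$Y/\T\to\varSigma'$ and hence $X/\T\to\varSigma$, both with probability one
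and in the mean. Using $|x|-\ln2\leq\ln\cosh x\leq|x|$ in \eqref{eq:S}, we
find, in the same sense,
$S/\T\to(\varSigma+\varSigma'-|\varSigma-\varSigma'|)/2$. This is our main
result,
\begin{equation}
\sobs=\min\{\varSigma,\varSigma'\}=\frac{u}{\Dp}\min\{v,\,u-v\}.
\label{eq:main}
\end{equation}
The second form contains the mean velocity along the director,
\begin{equation}
v\equiv\mean{\n\cdot\dot\r}=u-\Dp\mean{\n\cdot\bnabla V}.
\label{eq:v}
\end{equation}

The minimum has a simple meaning. A movie played backwards can be explained by
a particle that has the original orientation and swims tail first, or by one
that has the opposite orientation and responds wrongly to the potential. The
less improbable explanation dominates the weight, as it does in Bayesian
inference with a misspecified model \cite{berk66}. The odd convention
describes the positions as long as the potential takes away less than half of
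the speed. Beyond that point, the even one takes over.

For inverting \eqref{eq:main}, we need the range of $v$. Since $\mean{S}$ is a
relative entropy, $\sobs\geq0$ and thus $0\leq v\leq u$. Moreover,
$\mean{X}=uv\T/\Dp$ is the relative entropy between the joint process and its
reverse. If it vanished, both would have the same weight, and
\eqref{eq:girsanov} would imply $X=\ln[g(z(\T))/g(z(0))]$. Then $X+Y$ would be
bounded at fixed $\T$, in contradiction to \eqref{eq:gauss}. Hence,
$0<v\leq u$. At fixed $v$, both $uv$ and $u(u-v)$ increase strictly with $u$
in this range, and the inverse of their minimum is the maximum of their
inverses. Together with \eqref{eq:known} and $\Da=\Dp-\Ds$, this gives
\begin{align}
u&=\max\left\{\Dp\sobs/v,\;\;v/2+\sqrt{v^2/4+\Dp\sobs}\right\},
\label{eq:u}\\
\stot&=\frac{u}{\Dp}\left(v+\frac{\Ds}{\Dp-\Ds}\,u\right).
\label{eq:inference}
\end{align}

All four inputs are properties of the positions. The coefficients $\Dp$ and
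$\Ds$ are the largest and the smallest eigenvalue of the diffusion tensor read
off from \eqref{eq:qv}. The velocity $v$ is the limit of
$|\int_0^\T dt\,\n\cdot\dot\r|/\T$, in which the unknown sign drops out.
Finally, $\sobs$ is defined by \eqref{eq:def}. Thus, even though a given
displacement cannot be attributed to either the reaction or the bath
\cite{piet18}, the physical entropy production is determined exactly by the
positional data. Unlike in force inference \cite{fris20}, no drift field
enters Eqs.~\eqref{eq:u} and \eqref{eq:inference}.

If $v$ is not measured, a bound remains. Equation~\eqref{eq:known} can be
written as $\stot=\varSigma+(\varSigma+\varSigma')\Dt/\Da$. Since neither
$\varSigma$ nor $\varSigma'$ is smaller than $\sobs$, we obtain
\begin{equation}
\stot\geq\left(1+\frac{2\Dt}{\Da}\right)\sobs
=\frac{\Dp+\Ds}{\Dp-\Ds}\,\sobs ,
\label{eq:bound}
\end{equation}
with equality if and only if $v=u/2$. For weak active noise, this is much
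stronger than the general inequality $\stot\geq\sobs$.

As an example, consider the harmonic trap $V=k\r^2/2$ in infinite space. The
derivation of \eqref{eq:main} used the finite box only to ensure ergodicity
and to control the means of $|\bnabla V|$ and $|b|$. In the trap,
Eq.~\eqref{eq:langevin} is linear for a given path of the director, and its
propagator is bounded by $e^{-k\Ds t}$. The stationary solution is a
time-invariant functional of the past of $\n$ and $\vec\xi$, and hence
ergodic. For a given path of the director, it is Gaussian with the equilibrium
covariance $\boldsymbol{1}/k$ and a mean of modulus at most $u/(k\Ds)$.
Averaging such Gaussians gives $|\ln g|\leq u|\r|/\Ds+u^2/(2k\Ds^2)$, so that
$\mean{|b|}$ stays bounded and \eqref{eq:main} applies. The stationarity of
$\mean{\n\cdot\r}$ requires $v=\lambda\mean{\n\cdot\r}$, while \eqref{eq:v}
reads $v=u-k\Dp\mean{\n\cdot\r}$. Therefore,
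\begin{equation}
\sobs=\frac{u^2}{\Dp}\,\frac{\min\{\lambda,k\Dp\}}{\lambda+k\Dp},\qquad
\stot=\frac{u^2}{\Da}-\frac{u^2k}{\lambda+k\Dp}.
\label{eq:trap}
\end{equation}
The dissipation decreases smoothly as the trap gets stiffer. In contrast, the
irreversibility first rises and then falls, with a cusp at $k=\lambda/\Dp$. At
the cusp, the bound \eqref{eq:bound} is saturated, which shows that its
prefactor is optimal for all $\Da$ and $\Dt$.

Our derivation relies on a continuously observed trajectory. A camera delivers
frames $\vec y_i=\r(i\tau)+\vec\epsilon_i$ at intervals $\tau$, with
independent Gaussian errors $\vec\epsilon_i$ of some fixed variance. In a long
record of this kind, the sign of the director cannot be followed forever. One
might thus suspect that \eqref{eq:main} is an artifact of the order of limits.
Let $\sigma_\tau$ be the rate \eqref{eq:def} for such a record in the periodic
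box, taken as either the lower or the upper limit for long records. We now
show that
\begin{equation}
\lim_{\tau\to0}\sigma_\tau=\min\{\varSigma,\varSigma'\}.
\label{eq:frames}
\end{equation}

Recording commutes with time reversal and cannot increase a relative entropy,
so that $\sigma_\tau\leq\sobs$. For the opposite direction, we combine a
decoupling of time blocks, as is common in large deviation theory
\cite{cune19}, with the Donsker-Varadhan formula \cite{dupu97}. For a
trajectory or a record $\omega$, the latter states that
\begin{equation}
\mean{\ln\frac{p[\omega]}{p[\tilde\omega]}}
=\sup_f\left\{\mean{f[\tilde\omega]}-\ln\big\langle e^{f[\omega]}\big\rangle\right\},
\label{eq:dv}
\end{equation}
where $f$ runs over bounded functionals. For a continuous trajectory,
continuous functions of the positions at finitely many times suffice. We fix
$\T$ and choose such a function with $\langle e^{f}\rangle=1$ and
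$\mean{f[\tilde\r]}\geq\mean{S}-1$.

Next, we cut a long record into $q$ blocks of $\lceil(t_0+\T)/\tau\rceil$
frames. In each block, we evaluate $f$ on the window $[t_0,t_0+\T]$, replacing
every required position by the circular mean of the frames from the preceding
interval of length $\sqrt{\tau t_0}$. We call the result $f_\tau$. For
$\tau\to0$, this interval shrinks while the number of frames in it diverges.
Since drift and diffusion are bounded, $f_\tau\to f$ in probability, uniformly
in the state $z$ at the start of the block. The same convergence holds on the
reversed stationary record.

We insert the sum of $f_\tau$ over all blocks into \eqref{eq:dv}. By
stationarity, the first term is $q\mean{f_\tau[\tilde{\vec y}]}$. By the Markov
property of $z$, the exponential average is at most
$(\sup_z\langle e^{f_\tau}\rangle_z)^q$, where the subscript denotes the
initial state. For $\tau\to0$, this supremum tends to
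$\sup_z\langle e^{f}\rangle_z$. The latter is at most $K^2$, since
\eqref{eq:mixing} bounds the density at time $t_0$ by $K^2$ times the
stationary one. Taking first $q\to\infty$ and then $\tau\to0$, we get
\begin{equation}
\liminf_{\tau\to0}\sigma_\tau\geq\frac{\mean{S}-1-2\ln K}{t_0+\T}.
\end{equation}
The right-hand side tends to $\sobs$ for $\T\to\infty$, which proves
\eqref{eq:frames}.

We now turn to $N$ active and $M$ passive particles in the box. They interact
through an arbitrary smooth potential $V(\{\r^j\})$, and all their positions
are observed. Equation~\eqref{eq:qv} fixes each director $\n^j$ up to its own
sign, and the reference process is invariant under each of the $N$ inversions.
The exponent in \eqref{eq:girsanov} becomes a sum over the active particles.
Up to the bounded factor $g$, the average over the $2^N$ signs then factorizes,
however strong the interaction is. With $X^j$ and $Y^j$ defined as in
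\eqref{eq:XY} for particle $j$, we get
\begin{equation}
S=\sum_{j=1}^N\ln\frac{\cosh[(X^j+Y^j)/2]}{\cosh[(X^j-Y^j)/2]}+b
\end{equation}
and, with $v^j\equiv\langle\n^j\cdot\dot\r^j\rangle$,
\begin{equation}
\sobs=\frac{u}{\Dp}\sum_{j=1}^N\min\{v^j,\,u-v^j\}.
\label{eq:many}
\end{equation}
The passive particles enter only through their effect on the velocities $v^j$.
The physical rate of Ref.~\cite{piet18} for this system is
$\stot=Nu^2/\Da-(u/\Dp)\sum_j(u-v^j)$. The bound \eqref{eq:bound} therefore
holds term by term, and the proof of \eqref{eq:frames} carries over unchanged.
If $V$ is symmetric in the active particles, as for colloids in a bath of
identical swimmers, all $v^j$ equal one value $v$. Our earlier argument,
applied to $\sum_jX^j$, shows $0<v\leq u$. Equations~\eqref{eq:u} and
\eqref{eq:inference} then hold for the rates per active particle, $\sobs/N$
and $\stot/N$, at any density.

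The same reasoning applies to several more detailed models. First, for rods
oriented along $\n$, thermal diffusion is itself anisotropic. Since
Eqs.~\eqref{eq:main} and \eqref{eq:u} require only $\Dp\neq\Ds$, they remain
valid. However, $\Da$ no longer equals $\Dp-\Ds$ and must be known separately
in order to obtain $\stot$.

Second, we can allow for smooth forces and torques that depend arbitrarily on
all positions and directors, such as polar alignment or external fields. Let
$\r$ and $\n$ now denote all positions and directors, and let $s\n$ denote the
directors multiplied by the signs $s\in\{\pm1\}^N$. The process without any
drift is invariant under time reversal and under every inversion. With the
path weight $\rho[\r,\n]$ relative to this process, we define
$S_s\equiv\ln(\rho[\r,\n]/\rho[\tilde\r,s\tilde\n])$. By Girsanov's formula,
$S_s$ consists of a bounded term, the time integral of a bounded function of
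the state, and a stochastic integral with bounded integrand. Hence, $S_s/\T$
converges in the mean to a constant $\varSigma_s$, the entropy production rate
for the parities $s$. Summing over the signs gives
\begin{equation}
S=\ln\frac{\sum_s\rho[\r,s\n]}{\rho[\r,\n]}-\ln\sum_se^{-S_s}.
\end{equation}
The first term is minus the logarithm of the conditional probability of the
actual signs, given the positions. Its mean is an entropy between $0$ and
$N\ln2$. The remainder differs from $\min_sS_s$ by at most $N\ln2$.
Consequently,
\begin{equation}
\sobs=\min_s\varSigma_s .
\label{eq:general}
\end{equation}

Third, the continuum limit, in which the free energy $\Delta\mu$ per reaction
tends to zero, can be dropped for a rod. As in off-lattice models of chemical
propulsion \cite{spec18,bebo25}, let the particle perform its thermal motion
and, in addition, steps $\pm a\n$ shorter than half the box. We use the rates
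\cite{piet18}
\begin{equation}
k^\pm(\r,\n)=k^\pm e^{-[V(\r\pm a\n)-V(\r)]/2},\qquad k^+/k^-=e^{\Delta\mu}.
\end{equation}
The bounds \eqref{eq:mixing} persist. For a given path of the director, the
propagator between steps has Gaussian upper and lower bounds \cite{aron68}.
Paths without a step then provide the lower bound. A path with $\nu$ steps has
a step-free interval of length at least $t_0/(\nu+1)$. Such paths thus
contribute at most $c^{\nu+1}(\nu+1)^{d/2}/\nu!$ to the density, with a
constant $c$, which is summable.

The continuous part of the trajectory still reveals the axis, and
\eqref{eq:general} follows with the reference process $V=0$, $k^+=k^-$. In
$S_+$ and $S_-$, the changes of the potential during and between the steps add
up to a boundary term. What remains in $S_+$ is $\Delta\mu$ times the net
number of forward steps, whose mean rate is $\stot$. What remains in $S_-$ is
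the time integral of the difference of the escape rates. Hence, for any
$\Delta\mu$,
\begin{equation}
\sobs=\min\Big\{\stot,\;\sum_\pm\mean{k^\pm(\r,-\n)-k^\pm(\r,\n)}\Big\}.
\end{equation}
The second entry has the form found for $\varSigma'$ on the lattice in
Ref.~\cite{piet18}. Here it is the ceiling up to which the positions display
the entire dissipation.

Fourth, the director in \eqref{eq:langevin} may jump, in which case the same
Gaussian bounds keep $\ln g$ bounded. If it turns by acute angles, as among
the six directions of a triangular lattice, the new axis has a unique
admissible orientation and \eqref{eq:main} is unchanged. If it is instead
redrawn uniformly at a rate $\alpha$, the axis reveals the tumbles, and each
run has an independent sign in the reference process. The average in
\eqref{eq:marginal} then factorizes over the runs, leading to
\begin{equation}
\sobs=\alpha\mean{\ln\frac{\cosh[(X+Y)/2]}{\cosh[(X-Y)/2]}}_{\mathrm{run}},
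\end{equation}
where $X$ and $Y$ are accumulated over one run in the steady state.
Integrating $p[\tilde\r,\pm\tilde\n]$ over $\n$ gives $p[\tilde\r]$ for either
sign. This rate is therefore at most $\min\{\varSigma,\varSigma'\}$, and the
bound \eqref{eq:bound} holds for run-and-tumble particles as well.

Many studies omit the active noise and use $\Dp=\Ds=D$, for which
\eqref{eq:qv} carries no information. Since \eqref{eq:main} holds for
arbitrarily weak anisotropy, one may ask whether it extends to this case. We
finally show that it does not. With $d\vec x\equiv d\r+D\bnabla V\,dt$, the
weight $p[\r]/p_0[\r]$ of a single particle is now, up to the boundary factor
$g$, the final value of
\begin{equation}
Z(t)\equiv\mean{\exp\left[\frac{u}{2D}\int_0^t\n\cdot d\vec x
-\frac{\varSigma_0t}{4}\right]}_{\n},
\end{equation}
where the average is over free rotational diffusion. Let $\vec m$ and
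$\mathbf{C}$ be the mean and the covariance of $\n(t)$ under this exponential
weight, so that $|\vec m|\leq1$ and $\mathrm{tr}\,\mathbf{C}\leq1$. It\^o's
rule gives the standard filtering equations \cite{lips01}
\begin{align}
d\ln Z&=(u/2D)\,\vec m\cdot d\vec x-(\varSigma_0/4)\,\vec m^2dt,
\label{eq:lnZ}\\
d\vec m&=-\lambda\vec m\,dt+(u/2D)\,\mathbf{C}\,(d\vec x-u\vec m\,dt).
\label{eq:filter}
\end{align}

Because $p_0$ is reversible, the laws of $\r$ and $\tilde\r$ have the same
relative entropy with respect to it. By \eqref{eq:girsanov} and
\eqref{eq:gauss}, this entropy is at most $\varSigma_0\T/4+O(1)$. Under either
law, $\vec x$ is then a Wiener process with diffusion coefficient $D$ plus a
non-anticipating drift $\vec w$, for which
$\int_0^\T dt\,\langle\vec w^2\rangle/4D$ does not exceed this entropy
\cite{foel85}. Denoting the combined ensemble and long-time average by a bar,
we thus have $\overline{\vec w^2}\leq u^2$. Applying It\^o's rule to
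$\vec m^2$ with \eqref{eq:filter} yields
\begin{equation}
2\lambda\,\overline{\vec m^2}
=\frac{u}{D}\,\overline{\vec m\cdot\mathbf{C}(\vec w-u\vec m)}
+\frac{\varSigma_0}{2}\,\overline{\mathrm{tr}\,\mathbf{C}^2}
\leq\frac{3}{2}\varSigma_0 .
\end{equation}
By \eqref{eq:lnZ} and the Cauchy-Schwarz inequality, the modulus of the mean
growth rate of $\ln Z$ is at most
$(3/4)\varSigma_0(\overline{\vec m^2})^{1/2}$ under either law. Since $\sobs$
is the difference of these two growth rates,
\begin{equation}
\sobs\leq\frac{3}{2}\varSigma_0\sqrt{\varSigma_0/\lambda}
\qquad\textup{for}\quad\Dp=\Ds .
\end{equation}
This bound is of order $u^3$, whereas $\sobs$ in \eqref{eq:trap} remains of
order $u^2$ for $\Da\to0$. The isotropic limit is hence singular. The high
orders found in Refs.~\cite{knig26a,knig26b}, where the noise is independent
of the hidden state, are therefore not in conflict with our result.

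In summary, the positions of chemically driven active Brownian particles are
irreversible at the smaller of the even and the odd entropy production rates.
For identical spherical particles, this rate, the mean axial velocity and the
two short-time diffusion coefficients determine the physical entropy
production, whatever the interactions. We have not derived how fast the limit
\eqref{eq:frames} is approached. The required frame rate presumably grows as
the anisotropy becomes weaker, and it may be impractical for spheres with
$\Da\ll\Dt$, so that rods are the natural candidates for a test of
\eqref{eq:main}. The inference of $\stot$ also rests on the tight coupling
between reaction and displacement in the model, since idle chemical cycles
leave no trace in the positions. Closed expressions for strictly isotropic
noise, and for a passive probe observed without its active bath, remain open
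problems.

\end{document}
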